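\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Est}{\textsc{Est}}

\title{Regret of Posted Prices in Multilateral Trade}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In multilateral trade, a broker posts a price to each of $n$ agents and the deal closes only if all of them accept. We study the regret of a profit-maximizing broker who sees only whether the deal closed. We show that for independent regular values the minimax regret is $\tilde\Theta(T^{3/5})$ for every $n\ge2$, with polynomial dependence on $n$. This rate was known only for two agents. The proof rounds a set of $\eps$-optimal price vectors to $\tO(\eps^{-1/2})$ prices per agent, using only the fact that they are $\eps$-optimal. We also determine the rate when the virtual value of agent $i$ has slope at least $\alpha_i$. It is $\tilde\Theta(T^{1/2})$ if the matrix with the $\alpha_i$ on the diagonal and ones elsewhere is positive semidefinite, and $\tilde\Theta(T^{3/5})$ otherwise. If some agent is unrestricted, it is $\tilde\Theta(T^{2/3})$.
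\end{abstract}

\section{Introduction}

A multilateral trade is a transaction that needs the consent of $n$ agents. Agent $i$ has a private value $v_i\in[0,1]$ and accepts a price $x$ with probability $G_i(x)=\Pr[v_i\ge x]$. When the values are independent, a broker who has a known cost $c\in[0,n)$ and posts prices $p\in[0,1]^n$ earns in expectation
\begin{equation}\label{eq:profit}
\Pi(p)=s(p)\,Q(p),\qquad\text{where}\quad s(p)=\sum_{i=1}^n p_i-c,\qquad Q(p)=\prod_{i=1}^n G_i(p_i).
\end{equation}
We call $p$ an \emph{action} and $s(p)$ its \emph{margin}, and we write $\OPT=\max_p\Pi(p)$.

Several classical pricing problems have this form:
\begin{itemize}
\item monopoly pricing, which is the case $n=1$.
\item bilateral trade through a broker \cite{MS83}. A seller with cost $y$ who is offered $z$ behaves like an agent with value $1-y$ who faces the price $1-z$, so $n=2$ and $c=1$.
\item trade between one buyer and $n-1$ suppliers of complementary inputs, where $c=n-1$.
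\item a platform that charges both sides of each transaction \cite{RT03}, or a shared project that goes ahead only if every participant pays the share asked of them.
\end{itemize}

\paragraph{Learning the Prices} We ask how much profit a broker must give up when the distributions are unknown. Fresh agents arrive in each of $T$ rounds, and two features define the problem.

\begin{itemize}
\item {\bf One-bit feedback}: After posting $p^t$, the broker learns whether the trade happened. When it fails, the broker does not learn who refused.
\item {\bf Regularity}: A function $G$ is \emph{$\gamma$-concave} if $G^\gamma/\gamma$ (or $\log G$, when $\gamma=0$) is concave on $\{x\in[0,1]:G(x)>0\}$. An agent is \emph{$\alpha$-regular} if its $G$ is $(\alpha-1)$-concave. For a smooth positive density $g$, this says that the virtual value $x-G(x)/g(x)$ has slope at least $\alpha$ \cite{Ewe13,CR14}. Thus $\alpha=0$ is Myerson's regularity \cite{Mye81}, $\alpha=1$ is the monotone hazard rate (MHR) condition, and the uniform distribution has $\alpha=2$. The class grows as $\alpha$ decreases. We write $\alpha=-\infty$ when nothing is assumed, and we never assume that a density exists.
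\end{itemize}

\begin{definition}
The regret of an algorithm is $T\cdot\OPT-\E\sum_{t=1}^T\Pi(p^t)$. For $\alpha\in[-\infty,\infty)^n$, let $R_T(\alpha)$ be the infimum over algorithms of the worst-case regret when the agents are independent and agent $i$ is $\alpha_i$-regular.
\end{definition}

We write $L=\log(nT)$ throughout. Our main result is that the exponent for regular agents does not grow with their number.

\begin{theorem}\label{thm:main}
For $n\ge2$ independent regular agents, there is an algorithm with regret
\[
O\big(n^{11/5}\,T^{3/5}L^{8/5}+n^6\,T^{1/2}L^4\big).
\]
For every fixed $n\ge 2$ and $c$, every algorithm has worst-case regret $\Omega(T^{3/5})$.
\end{theorem}

Br\"ustle, Di Gregorio, Fusco and Leonardi \cite{BDFL26} recently proved the rate $\tilde\Theta(T^{3/5})$ for bilateral trade. For $n\ge3$, the best published bound we know of that covers these instances is $\tO(T^{3/4})$ \cite{CLM26a}, which also allows correlated values. For regular agents one can get $\tO(T^{5/7})$ by isolating each agent, learning its distribution to accuracy $\eps$ in $\tO(\eps^{-5/2})$ rounds \cite{PSTW23b}, and then committing. The weakness of that approach is that a round spent on a single agent can have constant regret. After a short first stage, our algorithm plays only near-optimal actions. These need not reveal the individual distributions, since they may lie along a curve on which all prices move together.

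\paragraph{Beyond Regular Distributions} Two MHR agents admit regret $\tO(T^{1/2})$ \cite{BDFL26}, and so does one regular agent \cite{SW24}. Both facts are cases of a single criterion. Define
\begin{equation}\label{eq:matrix}
M(\alpha)\in\mathbb{R}^{n\times n},\qquad M(\alpha)_{ii}=\alpha_i,\qquad M(\alpha)_{ij}=1\ \text{ for } i\ne j.
\end{equation}
At a critical point of a smooth instance, the Hessian of $-\log\Pi$ is $s^{-2}$ times the matrix of this form whose diagonal holds the slopes of the virtual values.

\begin{theorem}\label{thm:classification}
Fix $n\ge1$, $c\in[0,n)$ and $\alpha\in[-\infty,\infty)^n$. Then
\[
R_T(\alpha)=\begin{cases}
\tilde\Theta(T^{1/2}) & \text{if $\alpha$ is finite and $M(\alpha)$ is positive semidefinite,}\\
\tilde\Theta(T^{3/5}) & \text{if $\alpha$ is finite and $M(\alpha)$ is not positive semidefinite,}\\
\tilde\Theta(T^{2/3}) & \text{if some $\alpha_i=-\infty$.}
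\end{cases}
\]
\end{theorem}

In the last two cases the upper bound is polynomial in $n$. In the first, the power of the logarithm grows with $n$. The bounds are statistical: our algorithms enumerate a grid of actions, and their running time is exponential in $n$.

\paragraph{Application: Bilateral Trade} Theorem~\ref{thm:classification} is new already for two agents, where it locates the boundary between the two rates of \cite{BDFL26}.

\begin{corollary}\label{cor:bilateral}
With an $\alpha_1$-regular buyer and an $\alpha_2$-regular seller, where $\alpha_1,\alpha_2\ge0$, the minimax regret is $\tilde\Theta(T^{1/2})$ if $\alpha_1\alpha_2\ge1$ and $\tilde\Theta(T^{3/5})$ otherwise.
\end{corollary}

So one side can make up for the other. Against a uniform seller, a $\frac12$-regular buyer has the same regret exponent as an MHR buyer. If instead $n\ge2$ agents share one value of $\alpha$, then MHR is exactly the condition for the rate $T^{1/2}$.

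\paragraph{Why Allow Subsidies?} As in \cite{BDFL26}, the broker may post an action with negative margin, and any loss counts toward the regret. Our algorithms never do so when $n\le2$. For larger $n$ they do so only in their first $\tO(T^{1/2})$ rounds. With four or more agents this cannot be avoided.

\begin{theorem}\label{thm:subsidy}
Fix $n\ge2$ and $c\in(0,n)$. An algorithm that posts only actions with nonnegative margin has worst-case regret $\Omega(T^{(n-2)/(n-1)})$, even when all values are deterministic.
\end{theorem}

\paragraph{Related Work} Kleinberg and Leighton \cite{KL03} established the rate $T^{2/3}$ for one unrestricted buyer. Our lower bounds use their method of hiding a bump on a flat revenue curve. For one regular buyer, Paes Leme, Sivan, Teng and Worah \cite{PSTW23a} find a near-optimal price with $\tO(\eps^{-2})$ queries, and Singla and Wang \cite{SW24} obtain regret $\tO(T^{1/2})$ from a property they call half-concavity. Section~\ref{sec:sqrt} uses a logarithmic form of that property. In \cite{PSTW23b}, Paes Leme et al.\ describe a regular distribution, including the case of negative $\alpha$, by cutting dyadic scales into cells of relative length $\sqrt\eps$. Lemma~\ref{lem:rounding} uses cells of this length, but has to place them without querying the distribution. The exponent $3/5$ also arises for one buyer under a quadratic growth condition \cite{DLS26}, and for a uniform price offered to two MHR buyers \cite{CJLZ25}. In the latter problem a third buyer raises the exponent to $2/3$.

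Regret in bilateral trade has mostly been studied for gains from trade, starting with \cite{CCCFL21}. Profit with general mechanisms is treated in \cite{DDFS25}. For profit with posted prices and correlated values, Castiglioni, Lunghi and Marchesi obtain $\tO(T^{3/4})$ for any fixed $n$ \cite{CLM26a} and $\tO(T^{7/10})$ for $n=2$ \cite{CLM26b}; see also \cite{CLM26c,BCLM26}. They ask in \cite{CLM26b} whether $T^{3/4}$ can be beaten with three or more agents. We answer this for independent agents, with tight exponents. Our methods do not apply to correlated values.

The closest work is \cite{BDFL26}, which treats bilateral trade. It proves regret $\tO(T^{2/3})$ even against an adversary. For independent values with positive densities, it proves $O(T^{3/5}\log^5T)$ and $\Omega(T^{3/5})$ in the regular case, and $O(T^{1/2}\log^{5/2}T)$ in the MHR case by optimizing the logarithm of the profit. We also work with that logarithm. Our contributions are the upper bounds for $n\ge3$ and the criterion in Theorem~\ref{thm:classification}. For $n=2$ we also drop the density assumption and lower $\log^5T$ to $\log^{8/5}T$ in the regular case, while our logarithmic factor in the MHR case is worse than theirs.

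Finally, we use several standard tools: phased elimination with an optimal design \cite[Chapters 21--22]{LS20}, the exchange argument for such designs \cite{Fed72}, inverse binomial sampling \cite{DeG59}, and generalized concavity as a route to quasi-concave profits \cite{CN91}.

\section{Regret for Regular Distributions}

Write $\gamma_i=\alpha_i-1$, and number the agents so that $\gamma_1\le\dots\le\gamma_n$. We first make the matrix condition explicit.

\begin{lemma}\label{lem:psd}
For finite $\alpha$, the matrix $M(\alpha)$ is positive semidefinite if and only if either $\gamma_1\ge0$, or else $\gamma_1<0<\gamma_i$ for all $i\ge2$ and $-\gamma_1\big(1+\sum_{i\ge2}1/\gamma_i\big)\le1$.
\end{lemma}

\begin{proof}
We have $d^\top M(\alpha)d=(\sum_id_i)^2+\sum_i\gamma_id_i^2$. This is nonnegative if $\gamma_1\ge0$, and it is negative at $d=e_1-e_2$ if $\gamma_1<0$ and $\gamma_2\le0$. In the remaining case let $m=1+\sum_{i\ge2}1/\gamma_i$. By Cauchy--Schwarz,
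\[
d_1^2\le m\Big[\big(\textstyle\sum_id_i\big)^2+\sum_{i\ge2}\gamma_id_i^2\Big],
\]
with equality when $d_1=m$ and $d_i=-1/\gamma_i$ for $i\ge2$. So the form is nonnegative exactly when $\gamma_1+1/m\ge0$.
\end{proof}

We begin with the lower bounds. They all come from one family of instances.

\begin{theorem}\label{thm:lower}
Fix $n$, $c$ and $\alpha$. Then $R_T(\alpha)=\Omega(T^{1/2})$. If $\alpha$ is finite and $M(\alpha)$ is not positive semidefinite, then $R_T(\alpha)=\Omega(T^{3/5})$. If $\alpha_1=-\infty$, then $R_T(\alpha)=\Omega(T^{2/3})$. These bounds hold even if the broker knows $G_2,\dots,G_n$ and sees the decision of every agent.
\end{theorem}

\begin{proof}
We use the fact that a positive $C^2$ function is $\gamma$-concave exactly when
\begin{equation}\label{eq:local}
GG''\le(1-\gamma)(G')^2 .
\end{equation}

\paragraph{Step 1: the known agents} For $i\ge2$, take $m_i>0$ with $1/m_i\ge\gamma_i$, take $u_i\in(0,1]$, and let $G_i(x)=(1-x/u_i)_+^{m_i}$. This agent is $\alpha_i$-regular. Put $m=1+\sum_{i\ge2}m_i$ and $b=\sum_{i\ge2}u_i-c$. We choose the $u_i$ and a point $x_0\in(0,1)$ so that
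\begin{equation}\label{eq:interior}
x_0+b>0\qquad\text{and}\qquad m_i(x_0+b)<m\,u_i\quad\text{for all } i\ge2.
\end{equation}
For instance, take a small $s_0>0$ and set $x_0=(c+s_0)/n$ and $u_i=x_0+m_is_0$, which gives $x_0+b=ms_0$.

Let $U(x)$ be the maximum of $s(p)\prod_{i\ge2}G_i(p_i)$ over actions with $p_1=x$. The best profit with $p_1=x$ is then $G_1(x)U(x)$. Since $s(p)+\sum_{i\ge2}(u_i-p_i)=x+b$, the weighted AM--GM inequality gives
\[
U(x)\le C_0\,(x+b)_+^m,\qquad C_0=m^{-m}\prod_{i\ge2}(m_i/u_i)^{m_i}.
\]
Equality is attained at $p_i=u_i-m_i(x+b)/m$. By \eqref{eq:interior}, these prices are feasible for all $x$ near $x_0$.

\paragraph{Step 2: a ridge of optimal actions} Suppose that one of the last two cases of the theorem applies. Put $\beta=-\gamma_1$, or $\beta=2$ if $\alpha_1=-\infty$. We can choose the $m_i$ so that $m\beta>1$. This is automatic when $\beta=2$. Otherwise it follows from Lemma~\ref{lem:psd}: take $m_2$ large if $\gamma_2\le0$, and $m_i=1/\gamma_i$ if not.

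Let $J=[x_0,x_1]\subset(0,1)$ be an interval on which $U(x)=C_0(x+b)^m$. Let $\lambda>1$ satisfy $\lambda\,(b_+/(x_0+b))^{m\beta}\le1$. For $x\in[0,1)$ define
\[
A(x)=\max\Big\{1+(\lambda-1)x,\ \lambda\Big(\frac{(x+b)_+}{x_0+b}\Big)^{m\beta}\Big\}+\frac{(x-x_1)_+^2}{1-x},\qquad G^0=A^{-1/\beta}.
\]
The function $A$ is convex and increases from $A(0)=1$ to infinity. So $G^0$ is the $(-\beta)$-concave survival function of a continuous distribution on $[0,1]$. Moreover $G^0U\le V_0:=C_0\lambda^{-1/\beta}(x_0+b)^m$ everywhere, with equality on $J$.

On $J$, the function $G^0$ is a multiple of $(x+b)^{-m}$. There it takes values in $(0,1)$, has a negative derivative, and satisfies \eqref{eq:local} strictly for $\gamma=-\beta$, because $1+1/m<1+\beta$.

\paragraph{Step 3: hiding a bump} Let $r=1$ if $\alpha_1=-\infty$, and $r=2$ otherwise. Split $J$ into intervals $J_k=[y_k,y_k+\delta]$, $k=1,\dots,K$. Fix a smooth $\psi:\mathbb{R}\to[0,1]$ supported in $(0,1)$ with $\psi(1/2)=1$, and let
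\[
G^k(x)=G^0(x)+\kappa\,\delta^r\,\psi\big((x-y_k)/\delta\big).
\]
The perturbation and its first $r$ derivatives are $O(\kappa)$. So for a small constant $\kappa>0$, each $G^k$ is decreasing, stays bounded away from $0$ and $1$ on $J$, and satisfies \eqref{eq:local} on $J$ when $r=2$. Hence $G^k$ is $\alpha_1$-regular. When $G_1=G^k$, the optimum is $V_0+\Omega(\delta^r)$, while every action with $p_1\notin J_k$ earns at most $V_0$.

Let $N_k$ count the rounds with $p_1\in J_k$, and write $\E_k$ for expectation when $G_1=G^k$. Some $k\ge1$ has $\E_0N_k\le T/K$. A round contributes $O(\delta^{2r})$ to the KL divergence between the two histories if $p_1\in J_k$, and nothing otherwise. By the chain rule and Pinsker's inequality,
\[
\E_kN_k\le T/K+T\cdot O\big(\sqrt{\delta^{2r}T/K}\big).
\]
This is at most $T/2$ when $K=\lceil CT^{1/(2r+1)}\rceil$ for a large constant $C$. The regret under $G^k$ is then $\Omega(\delta^rT)=\Omega(T^{(r+1)/(2r+1)})$.

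\paragraph{Step 4: the square-root bound} Return to Step 1, with any admissible $m_i$. Choose $m_1>0$ so small that $1/m_1>\gamma_1$ and $u_1:=x_0+m_1(x_0+b)/m\le1$. Now let $G^0(x)=(1-x/u_1)_+^{m_1}$. The function $(x+b)_+^m(u_1-x)_+^{m_1}$ is maximized at $x_0$, so $G^0U$ is also maximized there. Call its maximum $V_0$. Near $x_0$, the function $G^0U$ is smooth and $G^0$ satisfies \eqref{eq:local} strictly for $\gamma=\gamma_1$.

Fix a smooth $\chi$ supported in $[-1,1]$ with $\chi(y)=y$ for $|y|\le1/2$. As in Step 3, the functions
\[
G^\pm(x)=G^0(x)\pm\kappa\,\delta^2\chi\big((x-x_0)/\delta\big)
\]
are $\alpha_1$-regular for small $\kappa$ and $\delta$. Evaluating $G^\pm U$ at $x_0\pm t\delta$ for a small constant $t$ shows that both optima are at least $V_0+c_1\delta^2$, for a constant $c_1>0$. The profits of any one action in the two instances sum to at most $2V_0$. So its two suboptimality gaps, which are nonnegative, sum to at least $2c_1\delta^2$.

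The KL divergence between the two histories is $O(\delta^4T)$. If $\delta$ is a small multiple of $T^{-1/4}$, their total variation distance is at most $1/2$. The two regrets then sum to at least $c_1\delta^2T=\Omega(T^{1/2})$.
\end{proof}

In bilateral trade, \eqref{eq:interior} holds with $m_2=u_2=1$ and $x_0=1/2$. So the bound $\Omega(T^{3/5})$ applies even to a known uniform seller, as soon as $\alpha_1<1/2$.

The rest of this section proves the upper bounds with exponents $2/3$ and $3/5$.

\subsection{A coarse estimate of the profit}

We fix some conventions for all of our algorithms. Assume $T\ge4$, let $\nu=T^{-1/2}$, let $h$ be the largest power of two that is at most $1/(nT^2)$, and let $\Gamma=\{0,h,2h,\dots,1\}$. The regret of a single round lies in $[0,n]$, and the action $(1,\dots,1)$ has positive margin. Rounding prices down never decreases $Q$. So a dyadic grid of spacing $h'$ contains an action with profit at least $\OPT-nh'$.

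Each estimate below fails with probability at most $T^{-3}$, conditionally on the past. At most $T$ estimates begin within the horizon, so the rounds after a failure contribute at most $n$ to the regret. We may therefore analyze each step assuming that no earlier estimate has failed. If a failure makes an instruction undefined, or calls for a nonpositive margin after the procedure of Lemma~\ref{lem:coarse} has ended, the algorithm posts $(1,\dots,1)$ from then on.

\begin{lemma}\label{lem:coarse}
Let $0<\kappa\le1/10$. For arbitrary independent agents, $O(n^5L^4\kappa^{-3}T^{1/2})$ rounds suffice to compute a function $\hat\Pi\ge\nu$ on $\Gamma^n$ such that
\[
\big|\log\hat\Pi(p)-\log\max\{\Pi(p),\nu\}\big|\le\kappa\qquad\text{for all } p\in\Gamma^n.
\]
For $n\le2$, all actions posted have nonnegative margin.
\end{lemma}

\begin{proof}
Call a run of consecutive grid actions that differ in a single coordinate a \emph{line}. The function $Q$ is nonincreasing along a line.

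\paragraph{Step 1: one line} Let $\xi\in(0,1)$, $\tau\in[\nu/(8n),1]$ and $f=\log\max\{Q,\tau\}$. By Bernstein's inequality, $O(L/(\xi^2\tau))$ rounds estimate $f$ at one action within $\xi$. Estimate $f$ at both ends of the line. Then recursively bisect every interval that has interior points and whose estimated drop exceeds $3\xi$.

A bisected interval has true drop more than $\xi$, and the total drop is $O(L)$. So each of the $O(L)$ levels bisects $O(L/\xi)$ intervals. An interval with interior points that is not bisected has true drop at most $5\xi$. Hence we learn $f$ within $6\xi$ on the whole line, in $O(L^3/(\xi^3\tau))$ rounds.

\paragraph{Step 2: any number of agents} Since $G_j(0)=1$, we have $Q=G_i$ on the $i$-th coordinate axis. Apply Step 1 to the $n$ axes with $\tau=\nu/(2n)$ and $\xi=\kappa/(6n)$. This determines $\bar Q(p)=\prod_i\max\{G_i(p_i),\tau\}$ within a factor $e^\kappa$. Either $\bar Q(p)=Q(p)$, or both are at most $\tau$. In both cases
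\begin{equation}\label{eq:clip}
\max\{s(p)\bar Q(p),\nu\}=\max\{\Pi(p),\nu\},
\end{equation}
and we let $\hat\Pi(p)$ be the left side with $\bar Q$ replaced by its estimate. For $n=1$, only the prices $x\ge c$ need to be examined.

\paragraph{Step 3: two agents without subsidies} Set $\hat\Pi(p)=\nu$ if $s(p)<\nu$. For each power of two $\sigma\in(\nu/2,2]$, we handle the actions with $s(p)\in[\sigma,2\sigma)$ as follows. Round $p$ down to $p'$, whose coordinates are multiples of $\sigma/4$. Then $p'\in\Gamma^2$ and $s(p')>0$. Let $Q_0=Q(p')$, $Q_1=Q(p_1,p_2')$ and $Q_2=Q(p_1',p_2)$. These satisfy $Q(p)\le Q_1,Q_2\le Q_0$ and $Q(p)Q_0=Q_1Q_2$. With $\tau=\nu/(4\sigma)$, put
\[
\bar Q(p)=\frac{\max\{Q_1,\tau\}\max\{Q_2,\tau\}}{\max\{Q_0,\tau\}}.
\]
Again either $\bar Q(p)=Q(p)$ or both are at most $\tau$, so \eqref{eq:clip} holds.

Apply Step 1 with $\xi=\kappa/18$ to the $O(1/\sigma)$ lines whose fixed coordinate is a multiple of $\sigma/4$, each restricted to nonnegative margins. This determines $\bar Q$ within a factor $e^\kappa$. It takes $O(L^3\kappa^{-3}/\nu)$ rounds for each of the $O(L)$ values of $\sigma$.
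\end{proof}

\subsection{Improving a set of near-optimal actions}

A \emph{pull} of an action $p$ with $Q(p)>0$ posts $p$ until a trade occurs. If this takes $N$ rounds, the pull returns $Y=-\sum_{j=1}^{N-1}1/j$. Then
\[
\E Y=-\sum_{j\ge1}\frac{(1-Q(p))^j}{j}=\log Q(p).
\]
We have $|Y+\log N|\le1$. Also, each of the events $NQ(p)\ge e^t$ and $NQ(p)\le e^{-t}$ has probability at most $e^{-t}$. So $Y-\E Y$ is subexponential with an absolute constant. Bernstein's inequality \cite[Theorem 2.8.2]{Ver18} gives, for independent pulls and an absolute constant $c_0>0$,
\begin{equation}\label{eq:bernstein}
\Pr\Big[\Big|\sum_jw_j(Y_j-\E Y_j)\Big|\ge t\Big]\le2\exp\Big(-c_0\min\Big\{\frac{t^2}{\|w\|_2^2},\frac{t}{\|w\|_\infty}\Big\}\Big).
\end{equation}
A pull can be long, but its regret is small. If $\Pi(p)=e^{-g}B$ for a benchmark $B>0$ and $g\in[0,1]$, the expected regret of the pull against $B$ is
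\begin{equation}\label{eq:pullcost}
\frac{B-\Pi(p)}{Q(p)}=s(p)(e^g-1)\le2ng.
\end{equation}

Fix a dyadic grid $\Lambda\subseteq\Gamma$, and let $\Pi^*$ be the maximum of $\Pi$ on $\Lambda^n$. A set $S\subseteq\Lambda^n$ is \emph{$\eta$-active} if it contains a maximizer and every $p\in S$ has $\Pi(p)\ge\max\{e^{-\eta}\Pi^*,\nu\}$. An \emph{$(\eta,D)$-rounding} of $S$ is a map $p\mapsto\tilde p\in\Lambda^n$ such that
\begin{itemize}
\item $|\log\Pi(\tilde p)-\log\Pi(p)|\le\eta/16$ for all $p\in S$, and
\item there are at most $D$ distinct pairs $(i,\tilde p_i)$ as $p$ ranges over $S$ and $i$ over the agents.
\end{itemize}
On rounded actions, $\log Q$ is exactly a linear function of $D$ unknowns. Exactness matters here, because the error of an approximately linear model can be amplified by $\sqrt D$ \cite{LSW20}.

\begin{lemma}\label{lem:halving}
Given an $\eta$-active set $S$ with $\eta\le1/2$ and an $(\eta,D)$-rounding of it, we can find an $(\eta/2)$-active subset of $S$ with expected regret $O(n^2LD/\eta)$ against $\Pi^*$.
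\end{lemma}

\begin{proof}
Represent $\tilde p$ by the indicator vector $z(p)\in\{0,1\}^D$ of its pairs $(i,\tilde p_i)$. Then $\log Q(\tilde p)=\langle z(p),\theta\rangle$, where $\theta_{(i,x)}=\log G_i(x)$. We work in the span of these vectors.

Let $k=\lceil CnLD/\eta^2\rceil\ge2D$ for a large constant $C$. Choose $z_1,\dots,z_k$ among the vectors, with repetition allowed, to maximize the determinant of $V=\sum_jz_jz_j^\top$. The numbers $d_j=z_j^\top V^{-1}z_j$ sum to at most $D$, so some $d_j$ is at most $D/k$. Replacing this $z_j$ by $z=z(p)$ multiplies the determinant by
\[
(1-d_j)(1+z^\top V^{-1}z)+(z^\top V^{-1}z_j)^2,
\]
which must be at most $1$. Therefore $z^\top V^{-1}z\le2D/k$ for every $p\in S$.

Pull the $k$ chosen rounded actions, obtaining $Y_1,\dots,Y_k$. For $p\in S$, set $w_j=z(p)^\top V^{-1}z_j$. Then $\sum_jw_jz_j=z(p)$, so $\sum_jw_jY_j$ has mean $\log Q(\tilde p)$. Both $\|w\|_2^2$ and $\|w\|_\infty$ are at most $2D/k$. Since $\log|S|=O(nL)$, inequality \eqref{eq:bernstein} shows that with probability at least $1-T^{-3}$ all these estimates have error at most $\eta/16$. In that case the score $\log s(\tilde p)+\sum_jw_jY_j$ is within $\eta/8$ of $\log\Pi(p)$.

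Keep the actions whose score is within $\eta/4$ of the best score. The maximizer is kept, and every kept action has $\log\Pi(p)\ge\log\Pi^*-\eta/2$. By \eqref{eq:pullcost}, each pull has expected regret $O(n\eta)$, for a total of $O(n\eta k)$.
\end{proof}

\paragraph{The elimination algorithm} Let $\eta_0\le1/64$ be a constant and let $\eta_*<\eta_0$ be a target. Run Lemma~\ref{lem:coarse} with $\kappa=\eta_0/4$, and let $\hat\Pi^*$ be the maximum of $\hat\Pi$ on $\Lambda^n$. If $\hat\Pi^*\le2\nu$, then $\Pi^*\le3\nu$, and we post $(1,\dots,1)$ in all remaining rounds. Otherwise let
\[
S=\{p\in\Lambda^n:\hat\Pi(p)\ge e^{-2\kappa}\hat\Pi^*\}.
\]
Every $p\in S$ has $\max\{\Pi(p),\nu\}\ge e^{-3\kappa}\hat\Pi^*>\nu$, and $\Pi^*$ is within a factor $e^\kappa$ of $\hat\Pi^*$. So $S$ is $\eta_0$-active. Apply Lemma~\ref{lem:halving} with $\eta=\eta_0,\eta_0/2,\dots$ until $\eta\le\eta_*$, and then post any active action in all remaining rounds.

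Suppose that $\Lambda$ has spacing $h'$ and that we can compute an $(\eta,D(\eta))$-rounding of every $\eta$-active set. The regret is then
\begin{equation}\label{eq:master}
O\Big(n^6L^4T^{1/2}+n(h'+\eta_*)T+\sum_{\eta=2^{-j}\eta_0>\eta_*}\frac{n^2L\,D(\eta)}{\eta}\Big).
\end{equation}
If a choice below gives $\eta_*\ge\eta_0$, the trivial bound $nT=O(n\eta_*T)$ applies instead.

\subsection{Learning with arbitrary distributions}

We first treat the case with no shape assumption, where no rounding is needed.

\begin{theorem}\label{thm:general}
For $n$ arbitrary independent agents, there is an algorithm with regret
\[
O\big(n^{5/3}\,T^{2/3}L^{1/3}+n^6\,T^{1/2}L^4\big).
\]
\end{theorem}

\begin{proof}
Let $\eta_*=(n^2L/T)^{1/3}$, and let $\Lambda$ have spacing $h'\in(\eta_*/2,\eta_*]$. The identity map is an $(\eta,D)$-rounding with $D=O(n/\eta_*)$. Substitute these values in \eqref{eq:master}.
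\end{proof}

\subsection{Learning with regular distributions}

Now take $\Lambda=\Gamma$ and suppose that $\alpha$ is finite. With $\beta=\max\{1,-\gamma_1\}$, every $G_i^{-\beta}$ is convex where it is finite. Constants in this subsection, including $\eta_0$, may depend on $\beta$ and on nothing else. For regular agents $\beta=1$.

The intuition is as follows. At an optimal action with margin $s$, the first-order condition says that $-\log G_i$ has slope $1/s$ at $p_i$. The broker knows $s$. So the statement that an action is nearly optimal already carries information about each agent separately. It determines $-\log G_i$ up to a constant and an error $O(\eta)$ on a cell of length $s\sqrt\eta$. Convexity then shows that this error varies slowly, except near the two ends of the cell.

\begin{lemma}\label{lem:rounding}
Let $\eta\le\eta_0$. From an $\eta$-active set $S$ and the number $\eta$ alone, we can compute an $(\eta,D)$-rounding of $S$ with $D=O(n^2L^3\eta^{-1/2})$.
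\end{lemma}

\begin{proof}
Fix an agent $i$, and write $G=G_i$, $\ell=-\log G$ and $\delta=\sqrt\eta$. The \emph{mark} of $p\in S$ is the pair $(x,s)=(p_i,s(p))$. Since $\Pi(p)\ge\nu$, every mark has $\nu\le s\le n$ and $G(x)\ge\nu/n$. Changing $p_i$ to any $y\in\Gamma$ gives profit at most $\Pi^*\le e^\eta\Pi(p)$. Cancelling the factors of the other agents, we get
\begin{equation}\label{eq:foc}
(s+y-x)\,G(y)\le e^\eta\,s\,G(x)\qquad\text{for all } y\in\Gamma.
\end{equation}

\paragraph{Step 1: there are few cells} Let the \emph{scale} of a mark be the power of two $\sigma$ with $s\in[\sigma,2\sigma)$. Two marks are in the same \emph{cell} if they have the same scale $\sigma$ and the same value of
\[
\Big\lfloor\frac{2x-s}{\delta\sigma}\Big\rfloor .
\]
If two marks of scale $\sigma$ have $x'\ge x+\sigma$, then \eqref{eq:foc} gives $G(x')\le\frac23e^\eta G(x)\le\frac34G(x)$. As $\nu/n\le G\le1$ on marks, the prices $x$ at one scale are covered by $O(L)$ intervals of length $\sigma$. So the values $2x-s$ at that scale are covered by $O(L)$ intervals of length $3\sigma$. There are $O(L)$ scales, and hence $O(L^2/\delta)$ nonempty cells.

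\paragraph{Step 2: cells are small} Let $(x,s)$ and $(x',s')$ lie in one cell, and put $d=x'-x$ and $u=s'-s$. Apply \eqref{eq:foc} at each mark, with $y$ equal to the price of the other, and multiply. This gives
\[
(s+d)(s'-d)\le e^{2\eta}ss'.
\]
The multiplication is valid when both factors on the left are positive. Otherwise exactly one is positive, since they sum to $s+s'$, and the inequality is trivial. Expanding it yields
\[
d(u-d)\le(e^{2\eta}-1)ss'\le12\,\delta^2\sigma^2.
\]
By the definition of a cell, $|2d-u|\le\delta\sigma$. Hence $d^2-|d|\delta\sigma\le12\delta^2\sigma^2$, and therefore
\begin{equation}\label{eq:diam}
|x'-x|\le4\delta\sigma,\qquad|s'-s|\le9\delta\sigma.
\end{equation}

\paragraph{Step 3: $\ell$ is nearly linear on a cell} Let $X$ be the set of prices in one cell, with minimum $a$ and maximum $b$. Let $(a,s_0)$ be a mark in the cell, and put $t(x)=(x-a)/s_0$. For any mark $(x,s)$ in the cell, the same two instances of \eqref{eq:foc} give
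\[
\log\big(1+t(x)\big)-\eta\ \le\ \ell(x)-\ell(a)\ \le\ \eta-\log\Big(1-\frac{x-a}{s}\Big).
\]
By \eqref{eq:diam}, $t(x)=O(\delta)$ and $(x-a)/s=t(x)+O(\delta^2)$. So $\ell(x)-\ell(a)=t(x)+O(\eta)$ on $X$.

Now define
\[
B(x)=\Big(\frac{G(a)}{G(x)}\Big)^\beta,\qquad f(x)=B(x)-1-\beta\,t(x).
\]
On $X$ we have $B=1+O(\delta)$ and $|f|=O(\eta)$. Moreover, $f$ is convex on $[a,b]$. This is the only use of regularity in the proof.

\paragraph{Step 4: blocks} Let $\rho\in(0,1)$ be a parameter. We partition $X$ into \emph{blocks}. The points $a$ and $b$ are blocks of their own. The other points are grouped by the pair
\[
\Big(\Big\lfloor\log_{1+\rho}\frac{x-a}{h}\Big\rfloor,\ \Big\lfloor\log_{1+\rho}\frac{b-x}{h}\Big\rfloor\Big).
\]
Both entries are monotone in $x$ and take $O(L/\rho)$ values, so there are $O(L/\rho)$ blocks. If $x<y$ are in the same block, then
\[
y-x\le\rho\min\{x-a,\,b-y\}\le4\rho\delta\sigma .
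\]
By convexity, the slope of $f$ between $x$ and $y$ is at least its slope between $a$ and $x$, and at most its slope between $y$ and $b$. Thus $|f(y)-f(x)|\le2\rho\max_X|f|=O(\rho\eta)$, which means that
\[
B(y)-B(x)=\beta\,\frac{y-x}{s_0}+O(\rho\eta).
\]
This quantity is $O(\rho\delta)$. By the mean value theorem, $\log B(y)-\log B(x)$ equals it up to a factor $1+O(\delta)$. By \eqref{eq:diam}, replacing $s_0$ by the margin $s$ of any mark in the cell changes $(y-x)/s_0$ by $O(\rho\delta^2)$. We conclude that
\begin{equation}\label{eq:slope}
\ell(y)-\ell(x)=\frac{y-x}{s}+O(\rho\eta)
\end{equation}
whenever $x$ and $y$ are in the same block.

\paragraph{Step 5: the rounding} Carry out Steps 1--4 for every agent. For $p\in S$, let $\tilde p_i$ be the smallest element of the block containing $p_i$, within the cell of the mark of $p$ for agent $i$. Write $s=s(p)$ and $d_i=\tilde p_i-p_i$, so that $|d_i|\le4\rho\delta s$. Take $\rho=c_2/n$ for a small constant $c_2$. Then $\tilde p$ has positive margin, and \eqref{eq:slope} gives
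\[
\log\frac{\Pi(\tilde p)}{\Pi(p)}=\log\Big(1+\sum_i\frac{d_i}{s}\Big)-\sum_i\frac{d_i}{s}+O(n\rho\eta)=O(n^2\rho^2\eta+n\rho\eta).
\]
This is at most $\eta/16$ in absolute value when $c_2$ is small enough. Each agent has $O(L^2/\delta)$ cells with $O(nL)$ blocks each, so $D=O(n^2L^3/\delta)$. The cells and blocks were defined from $S$ and $\eta$ only.
\end{proof}

\paragraph{Putting it all together} Insert Lemma~\ref{lem:rounding} in \eqref{eq:master}, with $h'=h$. The sum is $O(n^4L^4\eta_*^{-3/2})$. Taking $\eta_*=(n^3L^4/T)^{2/5}$ gives
\begin{equation}\label{eq:threefifths}
R_T(\alpha)=O\big(n^{11/5}\,T^{3/5}L^{8/5}+n^6\,T^{1/2}L^4\big)\qquad\text{for every finite }\alpha.
\end{equation}
For $n\ge2$, the matrix $M(0)$ is not positive semidefinite. So \eqref{eq:threefifths} and Theorem~\ref{thm:lower} prove Theorem~\ref{thm:main}.

\section{Square-Root Regret}\label{sec:sqrt}

In this section $M(\alpha)$ is positive semidefinite. We treat $n$ as a constant and assume that $T$ is large in terms of $n$.

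\begin{theorem}\label{thm:sqrt}
If $M(\alpha)$ is positive semidefinite, then $R_T(\alpha)=O\big(T^{1/2}L^{\max\{4,\,n+1\}}\big)$.
\end{theorem}

The logarithm of the profit need not be concave, so we do not reduce to convex bandits. We choose the prices one at a time, starting with the least regular agent. For a \emph{prefix} $q=(p_1,\dots,p_j)$, let $W_j(q)$ be the logarithm of the best profit of an action that extends $q$. We set $W_j(q)=-\infty$ if that profit is not positive. In particular, $W_0=\log\OPT$ and $W_n=\log\Pi$.

\subsection{The profit as a function of one price}

\begin{lemma}\label{lem:half}
Fix a prefix $q$ of length $j-1$, and let $W(x)=W_j(q,x)$. Let $x<z$ have finite $W(x)$ and $W(z)$, and let $y=\lambda x+(1-\lambda)z$ with $\lambda\in[0,1]$. Then
\begin{itemize}
\item[(a)] $W(y)\ge\min\{W(x),W(z)\}$;
\item[(b)] if $W(x)\le W(z)$, then $W(y)\ge\lambda W(x)+(1-\lambda)W(z)$.
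\end{itemize}
\end{lemma}

\begin{proof}
If $\gamma_j,\dots,\gamma_n\ge0$, then $\log\Pi$ is concave in $(p_j,\dots,p_n)$, with the value $-\infty$ where $\Pi\le0$. Partial maximization preserves concavity, so $W$ is concave and both claims hold.

By Lemma~\ref{lem:psd}, the only other case has $j=1$, $\gamma_1=-\beta<0$, $\gamma_i>0$ for $i\ge2$, and $m\beta\le1$ for $m=1+\sum_{i\ge2}1/\gamma_i$. As before, let $U(x)$ be the maximum of $s(p)\prod_{i\ge2}G_i(p_i)$ subject to $p_1=x$. The function
\[
s(p)^{1/m}\prod_{i\ge2}\big(G_i(p_i)^{\gamma_i}\big)^{1/(m\gamma_i)}
\]
is a weighted geometric mean of concave functions, so it is concave on the convex set where all of them are positive. Hence $U^{1/m}$ is concave on the interval $\{U>0\}$. Since $m\beta\le1$, so is $U^\beta$.

We have $e^{\beta W}=U^\beta/A$, where $A=G_1^{-\beta}$ is convex and nondecreasing. Therefore
\[
e^{\beta W(y)}\ge\frac{\lambda U(x)^\beta+(1-\lambda)U(z)^\beta}{\lambda A(x)+(1-\lambda)A(z)}=\omega\,e^{\beta W(x)}+(1-\omega)\,e^{\beta W(z)},
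\]
where $\omega=\lambda A(x)/(\lambda A(x)+(1-\lambda)A(z))\le\lambda$. This proves (a). If $W(x)\le W(z)$, increasing $\omega$ to $\lambda$ only lowers the right side, and (b) follows from the AM--GM inequality.
\end{proof}

\subsection{A nested search}

Run Lemma~\ref{lem:coarse} with $\kappa=1/(10n)$. If $\max\hat\Pi\le10\nu$, then $\OPT=O(\nu)$, and posting $(1,\dots,1)$ in all remaining rounds costs $O(T^{1/2})$. Otherwise $W_0\ge\log\nu+2$, which we assume from now on.

Call a grid prefix $q$ of length $j$ \emph{good} if $W_j(q)\ge W_0-j/n$. Let $\hat W_j(q)$ be the logarithm of the maximum of $\hat\Pi$ over the grid actions that extend $q$. Rounding down the prices of an action with profit at least $\nu$ lowers $\log\Pi$ by at most $\zeta:=2nh/\nu\le2T^{-3/2}$. So for large $T$ we have $\zeta\le\kappa$, and every grid prefix satisfies
\begin{equation}\label{eq:hatW}
\big|\hat W_j(q)-\max\{W_j(q),\log\nu\}\big|\le2\kappa.
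\end{equation}

\begin{lemma}\label{lem:nested}
For each $j\in\{0,\dots,n\}$ there are a procedure $\Est$ and a number $B_j=O(L^{n-j+1})$ with the following properties. Given a good prefix $q$ of length $j$ and $\eps\in[32^{-j}\nu,1]$, the call $\Est(q,\eps)$ returns $W_j(q)$ within $\eps$. It makes between $1/\eps^2$ and $B_j/\eps^2$ pulls, all at good actions that extend $q$. The sum of $W_j(q)-\log\Pi(p)$ over these pulls is at most $B_j/\eps$.
\end{lemma}

\begin{proof}
We use downward induction on the length of the prefix. For length $n$, average $\Theta(L/\eps^2)$ pulls of $q$, add $\log s(q)$, and apply \eqref{eq:bernstein}.

Now let $q$ be good of length $j-1$, and put $W(x)=W_j(q,x)$. Let $x^*$ maximize $W$ on $\Gamma$, and write $W^*=W(x^*)$. Then $W_{j-1}(q)-\zeta\le W^*\le W_{j-1}(q)$. For large $T$, the lower limit on $\eps$ ensures that $\zeta\le\eps/4$.

\paragraph{Step 1: the initial interval} Let $I$ be the smallest interval of $\Gamma$ that contains every $x$ with $\hat W_j(q,x)\ge\hat W_{j-1}(q)-5\kappa$. By \eqref{eq:hatW}, the point $x^*$ satisfies this inequality. Also by \eqref{eq:hatW}, every point that satisfies it has
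\[
\max\{W(x),\log\nu\}\ge W_{j-1}(q)-9\kappa>\log\nu .
\]
By Lemma~\ref{lem:half}(a), $W\ge W_{j-1}(q)-9\kappa$ on all of $I$. So $(q,x)$ is good for every $x\in I$. We maintain the invariant
\begin{equation}\label{eq:invariant}
x^*\in I\qquad\text{and}\qquad W\ge W^*-\eta\ \text{ on } I,
\end{equation}
which holds initially with $\eta=1$.

\paragraph{Step 2: halving $\eta$} While $\eta>\eps/2$, do the following. To \emph{evaluate} $x$ means to call $\Est((q,x),\eta/16)$. Write $I=[a,b]\cap\Gamma$. Evaluate $a$ and the $O(L)$ points of $I$ of the form $a+h\lceil(17/16)^k\rceil$ with $k\ge0$. One of the evaluated points, say $y$, satisfies $y\le x^*$ and $y-a\ge\frac{16}{17}(x^*-a)$. Lemma~\ref{lem:half}(b) gives $W(y)\ge W^*-\eta/17$. So the largest estimate $\hat w$, obtained at a point $\hat x$, is at least $W^*-\eta/8$.

Say that an evaluated point \emph{passes} if its estimate is at least $\hat w-\eta/8$. The point $\hat x$ passes. A point $x$ that passes has $W(x)\ge W^*-5\eta/16$. One that does not pass has $W(x)<\hat w-\eta/16\le W(\hat x)$.

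Binary search to the right of $\hat x$ finds, with $O(L)$ evaluations, a passing point $b'$ such that $b'=b$ or $b'+h$ does not pass. Find $a'\le\hat x$ in the same way. If $x^*>b'$, then $b'+h$ lies between $\hat x$ and $x^*$, so $W(b'+h)\ge W(\hat x)$ by Lemma~\ref{lem:half}(a). This is a contradiction, and the same argument shows that $x^*\ge a'$. By Lemma~\ref{lem:half}(a) again, \eqref{eq:invariant} holds for $[a',b']\cap\Gamma$ and $\eta/2$.

\paragraph{Step 3: output and cost} Once $\eta\le\eps/2$, return $\Est((q,x),\eps/4)$ for any $x\in I$. The error is at most $\eps/4+\eps/2+\zeta\le\eps$, and this call alone makes at least $1/\eps^2$ pulls. Every recursive call has accuracy parameter at least $\eps/32$, as the induction requires.

An evaluation at stage $\eta$ makes $O(B_j/\eta^2)$ pulls, at a point with $W_{j-1}(q)-W(x)\le\eta+\zeta\le2\eta$. So it adds $O(B_j/\eta)$ to the sum of $W_{j-1}(q)-\log\Pi(p)$. In the same way, the last call makes $O(B_j/\eps^2)$ pulls and adds $O(B_j/\eps)$. Each stage has $O(L)$ evaluations, and the costs of the stages grow geometrically. Hence we can take $B_{j-1}=O(LB_j)$.
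\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
After the coarse estimate, which costs $O(L^4T^{1/2})$, call $\Est$ on the empty prefix with $\eps=\nu$. The call makes at least $T$ pulls, so it lasts until the horizon. Each pull is at a good action, whose gap $W_0-\log\Pi(p)$ lies in $[0,1]$. By \eqref{eq:pullcost} and Lemma~\ref{lem:nested}, the expected regret of these pulls is at most $2nB_0/\nu=O(L^{n+1}T^{1/2})$.
\end{proof}

The three upper bounds in Theorem~\ref{thm:classification} are Theorem~\ref{thm:sqrt}, inequality \eqref{eq:threefifths} and Theorem~\ref{thm:general}. The matching lower bounds are in Theorem~\ref{thm:lower}. Corollary~\ref{cor:bilateral} is the case $n=2$, $c=1$.

\section{Trade without Subsidies}

Our algorithms post negative margins only in Step 2 of Lemma~\ref{lem:coarse}, and only when $n\ge3$. We finish by showing that for $n\ge4$ neither the rate $T^{1/2}$ nor the rate $T^{3/5}$ is attainable without them. A deterministic value is $\alpha$-regular for every $\alpha$, so the bound applies to all of our classes.

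\begin{theorem*}[Restatement of Theorem~\ref{thm:subsidy}]
Fix $n\ge2$ and $c\in(0,n)$. An algorithm that posts only actions with nonnegative margin has worst-case regret $\Omega(T^{(n-2)/(n-1)})$, even when all values are deterministic.
\end{theorem*}

\begin{proof}
For small $w>0$, there is a set $Z$ of $\Omega(w^{-(n-1)})$ vectors $u\in[0,1]^n$ with $\sum_iu_i=c+w$, any two of which are at $\ell_\infty$-distance more than $w$. Choose $w=\Theta(T^{-1/(n-1)})$ so that $|Z|\ge2T$. Let the vector of values be a uniformly random $u\in Z$, the same in all rounds. Then $\OPT=w$.

An action with nonnegative margin leads to a trade only if $p\le u$ and $\sum_ip_i\ge c$. This forces $u_i-w\le p_i\le u_i$ for all $i$, so each action trades for at most one $u\in Z$. Fix the randomness of the algorithm, and consider the $T$ actions that it posts if no trade ever occurs. Together they trade for at most half of the vectors in $Z$. So with probability at least $1/2$ the algorithm never trades, and its expected regret is at least $wT/2$.
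\end{proof}

\end{document}
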